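\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{problem}{Problem}

\newcommand{\R}{\mathbb R}
\newcommand{\RN}{\mathbb R^N}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\nor}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\dist}{dist}

\title[Lower critical Choquard groundstates by duality]{Groundstates for the lower critical Choquard equation: a short proof by duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For the lower critical Choquard equation
\[
-\Delta u+\Bigl(1-\frac{\mu}{\nu^2+\abs{x}^2}\Bigr)u=(I_\alpha\ast\abs{u}^{\frac{N+\alpha}{N}})\abs{u}^{\frac{\alpha}{N}-1}u\quad\text{in $\RN$},
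\]
Cassani, Van Schaftingen and Zhang found positive ground states for $\mu$ between two thresholds, and sign changing ground states for large $\mu$. We obtain both results by maximizing one quadratic form over one convex set. No spectral decomposition, minimax theorem or Palais--Smale condition is used. The proof works for all $N\ge3$ and $\alpha\in(0,N)$, with or without resonance, so it also removes their restrictions in dimension three.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $N\ge3$ and $\alpha\in(0,N)$. The Choquard equation with external potential $V$ reads
\begin{equation}\label{peq}
-\Delta u+Vu=(I_\alpha\ast\abs{u}^p)\abs{u}^{p-2}u\quad\text{in $\RN$},
\end{equation}
where
\[
I_\alpha(x)=\frac{\Gamma(\frac{N-\alpha}{2})}{2^\alpha\pi^{N/2}\Gamma(\frac\alpha2)}\,\abs{x}^{\alpha-N}
\]
is the Riesz potential. It originates in Pekar's model of the polaron, and its variational theory starts with Lieb \cite{Lieb77} and Lions \cite{Lions80}; see the survey \cite{MVguide}.

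We deal with the lower critical exponent for the Hardy--Littlewood--Sobolev inequality. Throughout, $\mu\in\R$, $\nu>0$,
\[
p=\frac{N+\alpha}{N}\in(1,2),\qquad W(x)=\frac1{\nu^2+\abs{x}^2},\qquad L=-\Delta+1-\mu W,
\]
and the problem is
\begin{equation}\label{q1}
Lu=(I_\alpha\ast\abs{u}^p)\abs{u}^{p-2}u,\qquad u\in H^1(\RN).
\end{equation}
Integrals and function spaces are over $\RN$ unless otherwise indicated. We write $\nor{\cdot}$ for the norm of $H^1$, $\nor{\cdot}_s$ for that of $L^s$, and $(\cdot,\cdot)$ for the scalar product of $L^2$. The energy of \eqref{q1} is $J=\frac12Q-\frac1{2p}G$, where
\[
Q(u,v)=\int\nabla u\cdot\nabla v+(1-\mu W)uv,\qquad G(u)=\int(I_\alpha\ast\abs{u}^p)\abs{u}^p
\]
and $Q(u)=Q(u,u)$. We normalize the nonlocal term by setting
\[
c_\infty=\inf\{\nor{u}_2^2:u\in L^2,\ G(u)=1\},\qquad \nor{u}_*=c_\infty^{1/2}\,G(u)^{\frac1{2p}},
\]
so that $\nor{u}_*\le\nor{u}_2$. Three values of $\mu$ matter:
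\[
\mu^\nu=\inf_{u\in H^1\setminus\{0\}}\frac{\nor{u}^2}{\int Wu^2},\qquad
\mu_\nu=\inf_{u\in H^1\setminus\{0\}}\frac{\nor{u}^2-\nor{u}_*^2}{\int Wu^2},\qquad
\mu_*=\frac{N^2(N-2)}{4(N+1)}.
\]

Moroz and Van Schaftingen \cite{MV15} studied \eqref{q1} by constrained minimization and found the constant $\mu_*$. Cassani, Van Schaftingen and Zhang \cite{CVZ} then established a threshold for existence and treated the indefinite range $\mu>\mu^\nu$.

We use the term \emph{ground state} as it is used in the proofs of \cite{CVZ}. For $\mu<\mu^\nu$ it means a solution that minimizes $J$ on the Nehari manifold $\{u\neq0:Q(u)=G(u)\}$ or, equivalently by homogeneity, a nontrivial solution that minimizes $Q(u)/\nor{u}_*^2$ on $H^1\setminus\{0\}$. For $\mu\ge\mu^\nu$ it means a solution of least energy among all nontrivial solutions.

Our purpose is to give a short common proof of the next two theorems.

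\begin{theorem}\label{T1}
One has $\frac{(N-2)^2}{4}\le\mu_\nu<\mu^\nu$. Problem \eqref{q1} has a positive ground state if $\mu_\nu<\mu<\mu^\nu$, and no ground state if $\mu<\mu_\nu$. If $\mu\ge\mu^\nu$, every nontrivial solution changes sign.
\end{theorem}

\begin{theorem}\label{T2}
Let $N\ge3$ and $\alpha\in(0,N)$. If $\mu\ge\mu^\nu$ and $\mu>\mu_*$, then \eqref{q1} has a ground state, and it changes sign.
\end{theorem}

Theorem~\ref{T2} contains \cite[Theorem 1.2]{CVZ}, which for $N=3$ also assumes $\alpha>\frac32$ and $\ker L=\{0\}$. It therefore answers Problems 5 and 6 of \cite{CVZ} affirmatively.

Theorem~\ref{T1} is \cite[Theorem 1.1]{CVZ}, apart from the single value $\mu=\mu_\nu$. Read literally, the ``if and only if'' in that statement excludes a positive ground state at this value. The proof in \cite{CVZ} does not treat it, and Problem 1 there lists it as open. Part (ii) of our last theorem shows that it cannot be excluded. Part (i) recovers \cite[Theorem 1.3]{CVZ}. Neither part is needed for Theorems~\ref{T1} and~\ref{T2}.

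\begin{theorem}\label{T3}
{\rm(i)} One has $\frac{(N-2)^2}{4}<\mu^\nu\le(\frac N2+\nu)^2$. In particular, $\mu^\nu/\mu_*\to1$ as $N\to\infty$.

{\rm(ii)} If $\mu_\nu<\mu_*$, which is the case for small $\nu$, then \eqref{q1} has a positive ground state at $\mu=\mu_\nu$.
\end{theorem}

In \cite{CVZ} the definite case rests on the existence theorem of \cite{MV15}. The indefinite case uses a spectral splitting, estimates of the nonlocal term on a half-space of test functions, a vanishing lemma, the Palais--Smale condition and the critical point theorem of Bartolo, Benci and Fortunato. A further argument then shows that the least critical value is positive and attained. We replace all of this by the problem
\begin{equation}\label{dual}
M=\sup_{u\in K}Q(u),\qquad K=\bigl\{u\in H^1:Q(u,\vp)\le\nor{\vp}_*\text{ for all }\vp\in H^1\bigr\}.
\end{equation}
If $M>1$, a maximizer exists and gives a ground state, whatever the signature of $Q$. To check that $M>1$ one needs a single element of $K$. For Theorem~\ref{T2} it is obtained by solving $Lw=f$, with $\abs f$ dominated by a Hardy--Littlewood--Sobolev optimizer. The resulting estimate is linear and does not involve $\alpha$.

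Dual variational principles go back to Toland \cite{Toland} and to Clarke and Ekeland \cite{CE}, and were applied to the Brezis--Nirenberg problem by Ambrosetti and Struwe \cite{AS}. Problem \eqref{dual} is the counterpart, for the norm $\nor{\cdot}_*$, of the variational problem of Lott and Ammann for the Dirac operator; see \cite[Section 2]{Ammann}, where a maximizer is also corrected by an element of the kernel. The compactness step follows the pattern of Brezis and Lieb \cite{BL}, and the expansion \eqref{expansion} below comes from \cite{MV15}. Our contribution is the use of \eqref{dual} for \eqref{q1} and the test function of Section~\ref{S3}. The only substantial result quoted in the proofs of Theorems~\ref{T1} and~\ref{T2} is Lieb's sharp inequality. For a different approach to noncoercive critical problems see \cite{CP}, and for existence at a threshold in an autonomous lower critical problem see \cite{MW}.

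By \eqref{expansion}, one always has $\mu_\nu\le\mu_*$. This leaves the following question.

\begin{problem}
If $\mu_\nu=\mu_*$, does \eqref{q1} have a ground state at $\mu=\mu_\nu$?
\end{problem}

\section{Proof of Theorem~\ref{T1}}\label{S2}

\subsection{Preliminaries}
Let $U(x)=C(1+\abs{x}^2)^{-N/2}$, with $C>0$ such that $\nor{U}_2=1$, and let $u_\e(x)=\e^{N/2}U(\e x)$ for $\e>0$.

\begin{lemma}[Sharp Hardy--Littlewood--Sobolev inequality {\cite[Theorem 4.3]{LL}}]\label{hls}
The bilinear form $\int(I_\alpha\ast f)h$ is bounded on $L^{2/p}\times L^{2/p}$. The functions $u\ge0$ with $\nor{u}_*=\nor{u}_2=1$ are exactly the translates of the functions $u_\e$.
\end{lemma}

In polar coordinates, with $B$ the Beta function,
\[
\frac{\int\abs{\nabla U}^2}{\int U^2/\abs{x}^2}=\frac{N^2B(\frac N2+1,\frac N2+1)}{B(\frac N2-1,\frac N2+1)}=\mu_*.
\]
Hence, by scaling and monotone convergence, as $\e\to0$,
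\begin{equation}\label{expansion}
\begin{split}
Q(u_\e)&=1+\e^2\int\Bigl(\abs{\nabla U}^2-\frac{\mu U^2}{\e^2\nu^2+\abs{x}^2}\Bigr)\\
&=1-\e^2(\mu-\mu_*)\int\frac{U^2}{\abs{x}^2}+o(\e^2).
\end{split}
\end{equation}

By Lemma~\ref{hls}, $G$ is of class $C^1$ on $L^2$, and the gradient of $\nor{\cdot}_*$ at $u\ne0$ is
\[
g(u)=c_\infty^p\nor{u}_*^{1-2p}(I_\alpha\ast\abs{u}^p)\abs{u}^{p-2}u\in L^2.
\]
In the next lemma, the norm property is from \cite{MMVS} and the splitting is a case of \cite[Lemma 2.4]{MV13}. We include the short proofs.

\begin{lemma}\label{norm}
The functional $\nor{\cdot}_*$ is a norm on $L^2$, and for $u,\vp\in L^2$ with $u\neq0$,
\begin{equation}\label{gradient}
(g(u),\vp)\le\nor{\vp}_*,\qquad (g(u),u)=\nor{u}_*,\qquad g(u_\e)=u_\e.
\end{equation}
If $\vp\in L^2$ and $z_n\rightharpoonup0$ in $H^1$, then
\begin{equation}\label{split}
\nor{\vp+z_n}_*^2\le\nor{\vp}_*^2+\nor{z_n}_2^2+o(1).
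\end{equation}
\end{lemma}

\begin{proof}
Since $I_\alpha=I_{\alpha/2}\ast I_{\alpha/2}$, the functional $G(u)=\int(I_{\alpha/2}\ast\abs{u}^p)^2$ is convex. It is also even, $2p$-homogeneous and positive away from $0$, so $G^{1/(2p)}$ is a norm. The first two relations in \eqref{gradient} hold for the gradient of any norm. The third holds because $u_\e$ minimizes $\nor{\cdot}_2-\nor{\cdot}_*$.

Next, since $1<p<2$,
\[
\bigl|\abs{\vp+z_n}^p-\abs{\vp}^p-\abs{z_n}^p\bigr|\le C\abs{\vp}^{p-1}\abs{z_n}.
\]
The sequence $z_n$ is bounded in $L^2$ and tends to $0$ in $L^2_{\rm loc}$. By H\"older's inequality on a large ball and on its complement, the right-hand side tends to $0$ in $L^{2/p}$. Also $\abs{z_n}^p\rightharpoonup0$ in $L^{2/p}$. Lemma~\ref{hls} now gives $G(\vp+z_n)=G(\vp)+G(z_n)+o(1)$, and \eqref{split} follows from the subadditivity of $t\mapsto t^{1/p}$.
\end{proof}

Multiplication by $W$ is compact from $H^1$ to $L^2$, so the Fredholm alternative applies to the symmetric operator $L:H^1\to H^{-1}$. Thus $Z=\ker L$ has finite dimension, the equation $Lw=f$ has a solution $w\in H^1$ whenever $f$ is orthogonal to $Z$ in $L^2$, and for all $w\in H^1$,
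\begin{equation}\label{fredholm}
\dist_{H^1}(w,Z)\le C\nor{Lw}_{H^{-1}},\qquad\text{hence}\qquad\abs{Q(w)}\le C\nor{Lw}_{H^{-1}}^2.
\end{equation}
We also recall that $(1-\Delta)^{-1}$ is the convolution with a positive integrable kernel.

\subsection{The dual problem}
In this subsection $\mu$ is arbitrary. The set $K$ in \eqref{dual} is convex and weakly closed, and both $K$ and $Q$ are invariant under addition of elements of $Z$. For $u\in K$ we have $\nor{Lu}_{H^{-1}}\le1$, so $M<\infty$ by \eqref{fredholm}.

\begin{lemma}\label{attained}
If $M>1$, then $M$ is attained.
\end{lemma}

\begin{proof}
By \eqref{fredholm} there is a bounded maximizing sequence $u_n\in K$. Passing to a subsequence, write $u_n=u+z_n$ with $u\in K$, $z_n\rightharpoonup0$ in $H^1$ and $\nor{z_n}^2\to\ell$. Then $Q(z_n)\to\ell$ and $M=Q(u)+\ell$.

Let $\vp\in H^1$ with $\nor{\vp}_*=1$, and put $a=Q(u,\vp)$. Since $u_n\in K$, we have $Q(u_n,a\vp+z_n)\le\nor{a\vp+z_n}_*$. In the limit, \eqref{split} gives
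\[
a^2+\ell\le(a^2+\ell)^{1/2},\qquad\text{that is,}\qquad a^2\le1-\ell.
\]
As $\vp$ is arbitrary, $u/s\in K$ for every $s>\sqrt{1-\ell}$, and so $Q(u)\le(1-\ell)M$. Therefore $M\le(1-\ell)M+\ell$. Since $M>1$, this forces $\ell=0$.
\end{proof}

\begin{lemma}\label{ground}
If $M>1$, there is $u\in H^1$ with $Q(u)=\nor{u}_*=M$ and $Lu=g(u)$. A positive multiple of $u$ solves \eqref{q1} and has least energy among all nontrivial solutions.
\end{lemma}

\begin{proof}
Let $u$ be a maximizer. Adding an element of $Z$, we may assume that $u$ minimizes $\nor{\cdot}_*$ on the finite-dimensional affine space $u+Z$. We have $u\ne0$ because $Q(u)=M$. Hence $g(u)$ is orthogonal to $Z$, and there is $w\in H^1$ with $Lw=g(u)$. By \eqref{gradient}, $w\in K$. Since $u$ maximizes $Q$ on the segment $[u,w]\subset K$, we have $Q(u,w-u)\le0$. Thus
\[
\nor{u}_*=(g(u),u)=Q(w,u)\le Q(u)\le\nor{u}_*,
\]
the last inequality because $u\in K$. So $\nor{u}_*=Q(u)=M$, and the nonnegative function $\vp\mapsto\nor{\vp}_*-Q(u,\vp)$ vanishes at $u$. Its derivative vanishes there too, which means $Lu=g(u)$.

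A function $v\ne0$ solves \eqref{q1} if and only if $Lv=\tau g(v)$ with $\tau=c_\infty^{-p}\nor{v}_*^{2p-1}$. In that case $v/\tau\in K$, so
\begin{equation}\label{least}
M\ge Q(v/\tau)=\nor{v}_*/\tau=c_\infty^p\nor{v}_*^{2-2p}.
\end{equation}
Now take $v=tu$, with $t>0$ such that $c_\infty^p\nor{v}_*^{2-2p}=M$. Then $\tau=\nor{v}_*/M=t$ and $Lv=tg(u)=\tau g(v)$. Hence $v$ is a solution, and by \eqref{least} it minimizes $\nor{\cdot}_*$ among nontrivial solutions. Since $J=\frac{p-1}{2p}G$ on solutions, it has least energy.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Since $\nor{u}^2-\nor{u}_*^2\ge\nor{\nabla u}_2^2$ and $W\le\abs{x}^{-2}$, Hardy's inequality gives $\mu_\nu\ge(N-2)^2/4$. By compactness, $\mu^\nu$ is attained at some $\vp_1\ge0$, and $\vp_1=\mu^\nu(1-\Delta)^{-1}(W\vp_1)>0$. Testing the definition of $\mu_\nu$ with $\vp_1$ gives $\mu_\nu<\mu^\nu$.

If $v\ge0$ is a nontrivial solution, then
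\[
(\mu^\nu-\mu)\int Wv\vp_1=Q(v,\vp_1)=\int(I_\alpha\ast v^p)v^{p-1}\vp_1>0.
\]
As the equation is odd, every nontrivial solution changes sign when $\mu\ge\mu^\nu$.

If $\mu<\mu_\nu$, then $Q(u)/\nor{u}_*^2>1$ for every $u\ne0$. By \eqref{expansion} the infimum of this quotient is $1$, so there is no ground state.

Finally let $\mu_\nu<\mu<\mu^\nu$, so that $Q$ is positive definite. For $\vp\in H^1\setminus\{0\}$ we have $w=L^{-1}g(\vp)\in K$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{primal}
\nor{\vp}_*^2=Q(w,\vp)^2\le M\,Q(\vp).
\end{equation}
Since $\mu>\mu_\nu$, some $\vp$ satisfies $Q(\vp)<\nor{\vp}_*^2$, so $M>1$. The function $u$ of Lemma~\ref{ground} gives equality in \eqref{primal}. Thus $u$, and hence $\abs{u}$, minimizes $Q/\nor{\cdot}_*^2$. By the Euler--Lagrange equation, a positive multiple $v$ of $\abs{u}$ is a ground state, and
\[
v=(1-\Delta)^{-1}\bigl(\mu Wv+(I_\alpha\ast v^p)v^{p-1}\bigr)>0.\qedhere
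\]
\end{proof}

\section{Proof of Theorem~\ref{T2}}\label{S3}

We have to show that $M>1$ when $\mu>\mu_*$. If $Z=\{0\}$, the test function is $L^{-1}u_\e$. In the resonant case we first modify $u_\e$ on a fixed ball $B_R$.

\begin{lemma}\label{kernel}
There is $R>0$ such that, for all small $\e>0$, some $f_\e\in L^2$ orthogonal to $Z$ satisfies $\abs{f_\e}\le u_\e$ in $\RN$ and $f_\e=u_\e$ outside $B_R$.
\end{lemma}

\begin{proof}
If $Z=\{0\}$, take $f_\e=u_\e$. Otherwise, note first that $Z\subset L^1$. Indeed, every $e\in Z$ satisfies $e=\mu(1-\Delta)^{-1}(We)$, and $W\in L^N\cap L^\infty$. So $e\in L^s$ implies $e\in L^r$ with $\frac1r=\min\{1,\frac1s+\frac1N\}$, and finitely many steps lead from $L^2$ to $L^1$.

Let $e_1,\dots,e_d$ be a basis of $Z$. By linear independence there are $\eta_j\in C_c^\infty$ with $(e_i,\eta_j)=\delta_{ij}$. Choose $R$ so large that $B_R$ contains their supports and $\sum_j\nor{\eta_j}_\infty\int_{B_R^c}\abs{e_j}\le\frac12$. Then
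\[
f_\e=u_\e\mathbf 1_{B_R^c}-\sum_{j=1}^d\eta_j\int_{B_R^c}u_\e e_j
\]
is orthogonal to $Z$ and equals $u_\e$ outside $B_R$. On $B_R$ we have $\abs{f_\e}\le\frac12u_\e(0)\le u_\e$ when $\e$ is small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Let $w_\e\in H^1$ solve $Lw_\e=f_\e$. Then $w_\e\in K$, because by \eqref{gradient}
\[
Q(w_\e,\vp)=(f_\e,\vp)\le(u_\e,\abs{\vp})\le\nor{\vp}_*.
\]
Since $N\ge3$, we have $\int_{B_R}u_\e^2=O(\e^N)=o(\e^2)$. Hence
\[
(f_\e,u_\e)=1+o(\e^2),\qquad\nor{f_\e-u_\e}_2=o(\e).
\]
Moreover, $\nor{\Delta u_\e}_2=\e^2\nor{\Delta U}_2$ and
\[
\e^{-2}\nor{Wu_\e}_2^2=\int\frac{\e^2U^2}{(\e^2\nu^2+\abs{x}^2)^2}\to0,
\]
the integrand being dominated by $U^2/(\nu^2\abs{x}^2)$. It follows that
\[
L(w_\e-u_\e)=f_\e-u_\e+\Delta u_\e+\mu Wu_\e=o(\e)\quad\text{in $L^2$},
\]
so $Q(w_\e-u_\e)=o(\e^2)$ by \eqref{fredholm}. By \eqref{expansion}, for small $\e$,
\[
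\begin{split}
M\ge Q(w_\e)&=2(f_\e,u_\e)-Q(u_\e)+Q(w_\e-u_\e)\\
&=1+\e^2(\mu-\mu_*)\int\frac{U^2}{\abs{x}^2}+o(\e^2)>1.
\end{split}
\]
Lemma~\ref{ground} now gives a ground state, which changes sign by Theorem~\ref{T1}.
\end{proof}

\section{Proof of Theorem~\ref{T3}}

For part (ii) we quote one more result. It is Lions's compactness theorem for Hardy--Littlewood--Sobolev maximizing sequences \cite[Theorem 2.1]{Lions85}, applied to $u_n^p$ and combined with Lemma~\ref{hls}.

\begin{lemma}\label{lions}
Let $u_n\ge0$, $\nor{u_n}_2=1$ and $\nor{u_n}_*\to1$. Along a subsequence, there are $\e_n>0$ and $y_n\in\RN$ such that $v_n(x)=\e_n^{-N/2}u_n((x-y_n)/\e_n)$ converges to $U$ in $L^2$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{T3}]
(i) The lower bound is contained in Theorem~\ref{T1}. Let $u$ be the multiple of $e^{-\abs{x}^2/(2\nu)}$ with $\nor{u}_2=1$. Since $1\le\int Wu^2\int W^{-1}u^2$,
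\[
\mu^\nu\le\nor{u}^2\int(\nu^2+\abs{x}^2)u^2=\Bigl(1+\frac N{2\nu}\Bigr)\Bigl(\nu^2+\frac{N\nu}2\Bigr)=\Bigl(\frac N2+\nu\Bigr)^2.
\]

(ii) As $\nu\to0$, $\mu^\nu$ decreases to $\inf_u\nor{u}^2/\int\abs{x}^{-2}u^2$. By scaling, this is the Hardy constant $(N-2)^2/4$, which is less than $\mu_*$. Hence $\mu_\nu<\mu^\nu<\mu_*$ for small $\nu$.

If $u\ge0$ attains $\mu_\nu$, then it minimizes $Q/\nor{\cdot}_*^2$ for $\mu=\mu_\nu$, and it gives a positive ground state as in the proof of Theorem~\ref{T1}. So we assume that $\mu_\nu$ is not attained, and prove that $\mu_\nu\ge\mu_*$.

\medbreak
\textbf{Step 1.} Put $\delta(u)=\nor{u}_2^2-\nor{u}_*^2\ge0$. Take $u_n\ge0$ with $\nor{u_n}_2=1$ and
\[
\nor{\nabla u_n}_2^2+\delta(u_n)=\lambda_n\int Wu_n^2,\qquad\lambda_n\to\mu_\nu.
\]
This sequence is bounded in $H^1$, so we may assume $u_n\rightharpoonup u$. By \eqref{split}, $\delta(u)\le\liminf\delta(u_n)$. Thus $u=0$, for otherwise $u$ would attain $\mu_\nu$. Consequently $\int Wu_n^2\to0$ and $\delta(u_n)\to0$. Let $v_n\to U$ be given by Lemma~\ref{lions}, and put $W_n(x)=(\e_n^2\nu^2+\abs{x-y_n}^2)^{-1}$. By scaling,
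\begin{align}
\nor{\nabla v_n}_2^2+\e_n^{-2}\delta(v_n)&=\lambda_n\int W_nv_n^2,\label{sc1}\\
\nor{\nabla b}_2^2+\e_n^{-2}\nor{b}_2^2&\ge\mu^\nu\int W_nb^2\quad\text{for all }b\in H^1.\label{sc2}
\end{align}

\textbf{Step 2.} Fix $\theta\in(\mu_\nu/\mu^\nu,1)$. For $k>U(0)$ let
\[
a_n=\min\{v_n,k\},\quad b_n=v_n-a_n,\quad h_n=v_n^p-a_n^p,\quad d_n=\int(v_n^2-a_n^2).
\]
Then $d_n\to0$, the measure of $\{b_n>0\}$ tends to $0$, and $a_n\to U$ in $L^s$ for $2\le s<\infty$. Splitting $I_\alpha$ at $\abs{x}=1$ and using H\"older's inequality, we get $I_\alpha\ast a_n^p\to I_\alpha\ast U^p$ in $L^\infty$. Since $p<2$, we have $h_n\le k^{p-2}(v_n^2-a_n^2)$ and $h_n^{2/p}\le v_n^2-a_n^2$. Hence, by Lemma~\ref{hls},
\[
\begin{split}
0\le G(v_n)-G(a_n)&=2\int(I_\alpha\ast a_n^p)h_n+\int(I_\alpha\ast h_n)h_n\\
&\le\bigl(2k^{p-2}\nor{I_\alpha\ast U^p}_\infty+o(1)\bigr)d_n+Cd_n^p.
\end{split}
\]
Both $G(v_n)$ and $G(a_n)$ tend to $G(U)>0$. We can therefore fix $k$ so large that $\nor{v_n}_*^2-\nor{a_n}_*^2\le(1-\theta)d_n$ for large $n$. Then
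\begin{equation}\label{deficit}
\delta(v_n)\ge\delta(v_n)-\delta(a_n)\ge\theta d_n\ge\theta\nor{b_n}_2^2.
\end{equation}

\textbf{Step 3.} We have $\abs{\nabla v_n}^2=\abs{\nabla a_n}^2+\abs{\nabla b_n}^2$ and $v_n^2=a_n^2+2kb_n+b_n^2$. Since $\theta\mu^\nu-\lambda_n$ has a positive limit, \eqref{sc1}--\eqref{deficit} give, for large $n$,
\[
\begin{split}
\nor{\nabla a_n}_2^2&\le\int W_n\bigl(\lambda_na_n^2+2\lambda_nkb_n-(\theta\mu^\nu-\lambda_n)b_n^2\bigr)\\
&\le\int\frac{\lambda_na_n^2+C\mathbf 1_{\{b_n>0\}}}{\abs{x-y_n}^2}=\mu_\nu\int\frac{U^2}{\abs{x-y_n}^2}+o(1).
\end{split}
\]
The last equality holds because the numerator is bounded in $L^\infty$ and tends to $\mu_\nu U^2$ in $L^1$. By the rearrangement inequality \cite[Theorem 3.4]{LL}, the last integral is at most $\int U^2/\abs{x}^2$. Weak lower semicontinuity now yields $\int\abs{\nabla U}^2\le\mu_\nu\int U^2/\abs{x}^2$, that is, $\mu_*\le\mu_\nu$.
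\end{proof}

\end{document}
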